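# Divide and color representations: optimal thresholds and the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsström and Steif proved that a finite constant-variance discrete Gaussian free field, thresholded at a sufficiently high level, is a divide and color process. We extend this to all standard Gaussian vectors with inverse Stieltjes covariance. For correlations bounded away from 0 and 1, a level of order $\sqrt{\log n}$ suffices, and this order is optimal even for free fields. We also prove that the free field on $\mathbb Z^d$, $d\ge3$, gives a divide and color process only at level zero. These results answer a question of Forsström and Steif and a question of Steif and Tykesson. Finally, we give a high-level criterion for almost every covariance matrix in every dimension, and we determine the full phase diagram of the basic stable model.

## 1. Introduction

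A $\{0,1\}$-valued process is a *color process* (or divide and color process) if it can be generated as follows. Choose a random partition $\Pi$ of the index set. Then, independently for each block, color the whole block 1 with probability $p$ and 0 otherwise. Restrictions and independent products of color processes with the same $p$ are color processes.

For a real process $X$, put $X^h_i=\mathbf 1\{X_i>h\}$. A Gaussian process is *standard* if all its marginals are $N(0,1)$. A positive definite covariance matrix $A=(a_{ij})$ is *inverse Stieltjes* if $A^{-1}$ has nonpositive off-diagonal entries. If $A^{-1}$ also has nonnegative row sums, the vector is a *discrete Gaussian free field* (DGFF).

### Previous results

Forsström and Steif [5] proved the following.

1. For a finite standard DGFF, $X^h$ is a color process for all sufficiently large $h$ (Theorem 1.5). No bound on $h$ is given.
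2. For inverse Stieltjes covariance, $X^0$ is a color process (Theorem 2.2). For free fields this goes back to Lupu [9] and Lupu and Werner [10].
3. In dimension three, the Gaussian vectors giving color processes for large $h$ are classified (Theorem 1.6).
4. The stable model of Theorem D below, with three variables, gives a color process for large $h$ if $\alpha>1/2$, and does not if $\alpha<1/2$ (Theorem 1.9).

They ask whether a constant-variance DGFF can fail to give a color process at some level. Steif and Tykesson [11, Question 7.5] ask at which levels the free field on $\mathbb Z^d$ gives one. Later work treats the Ising model [4]. To my knowledge, results 1–4 have not been improved and both questions have remained open.

### New results

**Theorem A.**

(a) *Let $X$ be a standard Gaussian vector in $\mathbb R^n$, $n\ge2$, with inverse Stieltjes covariance. Then $X^h$ is a color process for all sufficiently large $|h|$. If $0<\gamma\le a_{ij}\le1-\gamma$ for all $i\ne j$, it suffices that*
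$$|h|\ge 4\gamma^{-1}\sqrt{\log n}.$$

(b) *There are a constant $h_1$ and, for each even $n$, a standard DGFF in $\mathbb R^n$ with all correlations in $\{1/3,2/3\}$ such that the following holds. For every $\varepsilon>0$ and all even $n\ge n_0(\varepsilon)$, $X^h$ is not a color process for any $h$ with*
$$h_1\le |h|\le(1-\varepsilon)\sqrt{2\log n}.$$

Part (a) removes the row-sum hypothesis from result 1. For example, it covers the star with center $X_0$ and $k$ leaves $aX_0+\sqrt{1-a^2}Z_i$, where $0<a<1$. This is not a DGFF when $k>1+1/a$. Part (b) answers the question of [5].

**Theorem B.** *Let $X$ be a stationary standard Gaussian field on $\mathbb Z^d$ whose covariance satisfies $g(x)\sim c|x|^{-\beta}$ as $|x|\to\infty$, where $c>0$ and $0<\beta<d$. Then $X^h$ is not a color process for any $h\neq0$.*

**Corollary.** *Let $X$ be the free field on $\mathbb Z^d$, $d\ge3$. Then $X^h$ is a color process if and only if $h=0$. Moreover, for each compact $H\subset\mathbb R\setminus\{0\}$, the restriction of $X$ to a large enough box is a constant-variance DGFF that gives a color process for no $h\in H$.*

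Our third theorem extends result 3 to all dimensions, apart from a null set of matrices. For $S\subseteq[n]$ let
$$I(S)=\min\{x^TA^{-1}x:\ x_i\ge1\text{ for }i\in S,\ x_i\le1\text{ for }i\notin S\}.$$
For a partition $\pi$, let $\mathcal U(\pi)$ be the family of unions of blocks, including $\emptyset$. For $S\in\mathcal U(\pi)$, let $k_\pi(S)$ be the number of blocks in $S$. Consider the following conditions, required for every $S$ with $|S|\ge2$.

- **(C1)** $I(S)<|S|$.
- **(C2)** There is a partition $\pi$ with $S\in\mathcal U(\pi)$ such that $I(T)-k_\pi(T)<I(S)-k_\pi(S)$ for all $T\in\mathcal U(\pi)\setminus\{S\}$.

Put $c_J=\mathbf 1^TA_J^{-1}\mathbf 1$, where $A_J$ is the principal submatrix on $J$, and put $c_\emptyset=0$. Call $A$ *generic* if $c_J-c_{J'}\notin\mathbb Z$ whenever $|J|\ge2$ and $J'\ne J$.

**Theorem C.** *Let $X$ be a standard Gaussian vector with positive definite covariance $A$.*

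(a) *If (C1) and (C2) hold, then $X^h$ is a color process for all large $h$.*

(b) *If $X^h$ is a color process for arbitrarily large $h$, then (C1) and (C2) hold with $\le$ in place of $<$.*

(c) *Lebesgue-almost every $A$ is generic. For generic $A$ the strict and weak conditions coincide, so they are necessary and sufficient.*

Our last theorem completes result 4.

**Theorem D.** *Let $0<\alpha<2$, and let $S_0,\dots,S_n$ be i.i.d. with characteristic function $e^{-|t|^\alpha}$. Put $X_i=aS_0+bS_i$ for $1\le i\le n$, where $a,b>0$ and $a^\alpha+b^\alpha=1$. Set $\alpha_3=1/2$, and $\alpha_n=1$ for $n\ge4$. If $\alpha>\alpha_n$, then $X^h$ is a color process for all large $h$. If $\alpha\le\alpha_n$, then it fails to be one for all large $h$.*

The cases $n\ge4$ and the critical case $n=3$, $\alpha=1/2$ are new.

### Conventions

By symmetry, we assume $h>0$ whenever $h\neq 0$. Write $Y=X^h$, $p=P(X_i>h)<1/2$ and $\theta=p/(1-p)$. Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail. Write $i\sim j$ if $i$ and $j$ share a block of $\Pi$. In any color representation,
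$$P(i\sim j)\le P(Y_i=Y_j=1)/p.\tag{1}$$
For standard Gaussians with correlation $a\in(-1,1)$, conditioning on $X_i$ gives
$$P(Y_i=Y_j=1)=2P(X_j>X_i>h)\le 2p\,\bar\Phi\Big(h\sqrt{\tfrac{1-a}{1+a}}\Big)\le p\,e^{-(1-a)h^2/4}.\tag{2}$$

We use Hoeffding's inequality and two further standard facts [2].

- A function of independent variables with bounded differences $d_k$ has variance at most $\frac14\sum d_k^2$.
- An $L$-Lipschitz function of a Gaussian vector with covariance $\Sigma$ exceeds its mean by $s$ with probability at most $\exp(-s^2/(2L^2\|\Sigma\|))$.

## 2. Constructing representations

Identify a configuration with its set of ones. Let $\nu$ be the law of $Y$, let $\nu_\pi$ be the law obtained by coloring $\pi$, and let $\nu_0$ be product measure with density $p$. Put $\mathcal S=\{S\subseteq[n]:|S|\ge2\}$.

**Lemma 1.** *Suppose $\nu$ has full support and all marginals equal to $p$. For each $S\in\mathcal S$, choose $\pi_S$ with $S\in\mathcal U(\pi_S)$ and put $w_S=\nu(S)/\nu_{\pi_S}(S)$. Suppose that $\sum_{S\in\mathcal S}w_S\le1$ and*
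$$\nu_0(T)+\sum_{S\in\mathcal S\setminus\{T\}}w_S\,\nu_{\pi_S}(T)\le\nu(T)\qquad\text{for all }T\in\mathcal S.\tag{3}$$
*Then $Y$ is a color process.*

*Proof.* For $x\in[0,1]^{\mathcal S}$, the measure
$$\mu_x=\Big(1-\sum_S x_Sw_S\Big)\nu_0+\sum_S x_Sw_S\,\nu_{\pi_S}$$
is the law of a color process. For $T\in\mathcal S$ write $\mu_x(T)=x_T\nu(T)+e_T(x)$. By (3), $0\le e_T(x)\le\nu(T)$.

By Brouwer's theorem, the map $x\mapsto(1-e_T(x)/\nu(T))_{T\in\mathcal S}$ has a fixed point. At this point, $\mu_x=\nu$ on $\mathcal S$. The two measures have the same marginals and total mass, so they also agree on singletons and on $\emptyset$. ∎

Note that
$$w_S\,\nu_{\pi_S}(T)=\nu(S)\,\theta^{\,k_{\pi_S}(T)-k_{\pi_S}(S)}\,\mathbf 1\{T\in\mathcal U(\pi_S)\}.\tag{4}$$
The *simple choice* of $\pi_S$ consists of the block $S$ and singletons. These partitions were used in [6], in an asymptotic argument.

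### Proof of Theorem A(a)

The inverse of an irreducible Stieltjes matrix has positive entries. So $X$ splits into independent subvectors, each with all correlations in $(0,1)$, and it suffices to prove the quantitative statement.

Put $\varepsilon=e^{-\gamma^2h^2/2}\le n^{-8}$. Then $p\le\varepsilon$, $n\varepsilon\le1/128$ and $n^2\varepsilon\le1/64$. Since $\gamma\le1/2$, inequality (2) gives $P(Y_i=Y_j=1)\le p\varepsilon$ for $i\ne j$. Hence
$$\sum_{S\in\mathcal S}\nu(S)\le p/128,\qquad p/2\le\nu(\{j\})\le p.\tag{5}$$

The sign condition on $A^{-1}$ implies that the density $f$ of $X$ satisfies $f(x)f(y)\le f(x\vee y)f(x\wedge y)$. The four functions theorem [7, Theorem 2.1] therefore gives
$$P(E_1)P(E_2)\le P(E_3)P(E_4)\tag{6}$$
for Borel sets such that $x\in E_1$ and $y\in E_2$ imply $x\vee y\in E_3$ and $x\wedge y\in E_4$. In particular, $\nu(S)\nu(T)\le\nu(S\cup T)\nu(S\cap T)$.

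For $j\ne k$, let $E_{jk}$ be the event that $X_j$ is the only coordinate above $h$ and $X_k\ge\gamma h$. Given $X_j=x>h$, the mean of $X_k$ is at least $\gamma h$. Thus $P(E_{jk})\ge p/2-np\varepsilon\ge p/4$. Applying (6) to $E_{jk}$ and $E_{kj}$ gives
$$p^2/16\le\nu(\{j,k\})\,P(X_j\ge\gamma h)\le\nu(\{j,k\})\,\varepsilon/2.$$
Consequently, for $j\in S$ and $k\notin S$,
$$\frac{\nu(S\cup\{k\})}{\nu(S)}\ge\frac{\nu(\{j,k\})}{\nu(\{j\})}\ge\frac p{8\varepsilon}\ge 8n\theta.\tag{7}$$

Apply Lemma 1 with the simple choice. Since $(1-p)^n\ge1/2$, we have $w_S\le2\nu(S)/p$, so $\sum w_S\le1$ by (5).

Fix $T\in\mathcal S$. Only sets $S\subsetneq T$ and sets $S$ disjoint from $T$ contribute to (3). By (4) and (7), the first kind contribute
$$\sum_{S\in\mathcal S,\ S\subsetneq T}\nu(S)\theta^{|T\setminus S|}\le\nu(T)\Big[\big(1+\tfrac1{8n}\big)^n-1\Big]\le\frac{\nu(T)}2.$$
Take any $j\in T$. The second kind, together with $\nu_0(T)$, contribute at most
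$$\Big(p+\sum_{S\in\mathcal S}\nu(S)\Big)\theta^{|T|-1}\le4\nu(\{j\})\theta^{|T|-1}\le\frac{4\nu(T)}{(8n)^{|T|-1}}\le\frac{\nu(T)}4.$$
So (3) holds. ∎

### Proof of Theorem C

Laplace's method gives $\nu(S)=p^{I(S)+o(1)}$ as $h\to\infty$. Also $I(\emptyset)=0$.

(a) Choose $\pi_S$ as in (C2). Taking $T=\emptyset$ in (C2) shows that $w_S\to0$. By (4) and (C2), each summand in (3) is $o(\nu(T))$. By (C1), so is $\nu_0(T)$. Lemma 1 applies.

(b) Take representations along a sequence $h\to\infty$. By (1) and (2), $\Pi$ consists of singletons with probability tending to 1. Hence $\nu(S)\ge(1-o(1))p^{|S|}$, which gives $I(S)\le|S|$.

Fix $S$, and let $B_n$ be the number of partitions of $[n]$. Along a subsequence, one fixed $\pi$ satisfies $P(\Pi=\pi)\nu_\pi(S)\ge\nu(S)/B_n$. For every $T\in\mathcal U(\pi)$, it follows that
$$\nu(T)\ge P(\Pi=\pi)\nu_\pi(T)\ge\nu(S)\,\theta^{k_\pi(T)-k_\pi(S)}/B_n.$$
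Comparing exponents gives the weak form of (C2).

(c) If $|J|\ge2$ and $J'\ne J$, some pair $\{i,j\}$ lies in exactly one of $J$ and $J'$. Varying $a_{ij}$ with all other correlations zero shows that the rational function $c_J-c_{J'}$ is nonconstant. So almost every $A$ is generic.

Let $A$ be generic. Let $x$ be the minimizer defining $I(S)$, and put $J(S)=\{i:x_i=1\}$ and $\lambda=A^{-1}x$. Optimality gives $\lambda_i=0$ off $J=J(S)$, $\lambda_i\ge0$ on $S$, and $\lambda_i\le0$ off $S$. Thus $\lambda_J=A_J^{-1}\mathbf 1$, the set $J$ determines $x$, and $I(S)=c_J$.

If $|J|\le1$, then $x$ is zero or a column of $A$, which forces $|S|\le1$. So $|S|\ge2$ implies $|J|\ge2$.

Suppose that $|S|\ge2$, $T\ne S$ and $J(T)=J$. Then any $i\in S\triangle T$ has $x_i=1$ and $\lambda_i=0$. This gives $c_{J\setminus\{i\}}=c_J$, contradicting genericity. Hence $I(S)-I(T)\notin\mathbb Z$ for all $T\ne S$, including $T=\emptyset$. Equality is therefore impossible in (C1) and (C2). ∎

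## 3. A recoloring obstruction

Suppose we recolor some blocks of a partition with density $s$. The density of ones is then affine in $s$, and the density of pairs of ones is quadratic in $s$. For a shifted Gaussian field, these two densities are related by a function that is not quadratic. This section turns the mismatch into a probability estimate.

Fix $r\in(0,1)$, and let $\xi_1,\xi_2$ be standard Gaussians with correlation $r$. Define the continuous function $F:[0,1]\to[0,1]$ by
$$F(\bar\Phi(u))=P(\xi_1>u,\ \xi_2>u).$$
With $q=\sqrt{(1-r)/(1+r)}\in(0,1)$, differentiation gives
$$F'(\bar\Phi(u))=2\bar\Phi(qu),\qquad F''(\bar\Phi(u))=2q\,e^{(1-q^2)u^2/2}.$$
So $F$ is 2-Lipschitz, and on no interval is it a polynomial of degree at most two.

Let $\Lambda$ be a finite set divided into $M$ *cells* of equal size. Let each cell be divided into pairs, called *dominoes*. For a configuration on $\Lambda$, let $\rho_j$ be the fraction of sites of cell $j$ with value 1. Let $\tau_j$ be the fraction of its dominoes with both values 1. Put
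$$\rho=\frac1M\sum_j\rho_j,\qquad D=\frac1M\sum_j|\tau_j-F(\rho_j)|\in[0,1].$$
The *mass* of a block $B$ is $|B|/|\Lambda|$. We write $P_\pi$ for the law of the $p$-coloring of a partition $\pi$ of $\Lambda$.

**Lemma 2.** *For each $\eta\in(0,1)$ there is $\delta=\delta(r,\eta)\in(0,\eta)$, independent of $\Lambda$, $M$ and $p\le1/2$, with the following property. Let $\mathcal M$ be a family of blocks of $\pi$, each of mass at most $\delta^2/M$, with total mass at least $\eta$. Then*
$$P_\pi(D\ge\delta)\ge\delta\,p^{|\mathcal M|+M/\delta^2}.$$

*Proof.* Consider the $L^1[0,1]$ distance from $s\mapsto F(u+vs)$ to the polynomials of degree at most two. It is continuous and positive on the compact set $\{u\ge0,\ v\ge\eta/2,\ u+v\le1\}$. Let $\omega\in(0,1]$ be its minimum there, and put $\delta=\eta\omega/8$.

For $s\in[0,1]$, define a law $P^s$ by coloring the blocks independently as follows:

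- blocks of mass greater than $\delta^2/M$ get color 0;
- blocks in $\mathcal M$ get color 1 with probability $s$;
- all other blocks get color 1 with probability $p$.

At most $|\mathcal M|+M/\delta^2$ blocks have had their law changed, so
$$P^s\le p^{-|\mathcal M|-M/\delta^2}P_\pi.\tag{8}$$

We have $E^s\rho_j=u_j+v_js$, where $v_j$ is the fraction of cell $j$ covered by $\mathcal M$, and $E^s\tau_j$ is a polynomial in $s$ of degree at most two. The average of the $v_j$ is at least $\eta$. Hence at least a fraction $\eta/2$ of the cells have $v_j\ge\eta/2$, and
$$\int_0^1\frac1M\sum_j\big|E^s\tau_j-F(E^s\rho_j)\big|\,ds\ge\frac{\eta\omega}2=4\delta.$$
Fix $s$ for which the integrand is at least $4\delta$.

A randomly colored block $B$ covers a fraction $d_B\le\delta^2$ of cell $j$, and $\sum_B d_B\le1$. Changing its color changes $\rho_j$ by at most $d_B$ and $\tau_j$ by at most $2d_B$. So $\operatorname{Var}^s\rho_j\le\delta^2/4$ and $\operatorname{Var}^s\tau_j\le\delta^2$.

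Since $F$ is 2-Lipschitz, $E^sD\ge4\delta-2\delta=2\delta$. As $D\le1$, this gives $P^s(D\ge\delta)\ge\delta$. Now apply (8). ∎

### Proof of Theorem A(b)

With independent standard normals $Z,Z_i,Z_{i,k}$, put
$$X_{i,k}=(Z+Z_i+Z_{i,k})/\sqrt3,\qquad 1\le i\le n/2,\quad k=1,2.$$
Let $\mathsf J$ be the all-ones matrix, and let $\mathsf K$ be block diagonal with $2\times2$ all-ones blocks. Then $3A=\mathrm{Id}+\mathsf K+\mathsf J$ and
$$(3A)^{-1}=\mathrm{Id}-\frac{\mathsf K}3-\frac{\mathsf J}{9+3n}.$$
This matrix has negative off-diagonal entries and row sums $1/(n+3)$, so $X$ is a DGFF.

Use one cell, the dominoes $\{(i,1),(i,2)\}$, and $r=\eta=1/2$. Take $\delta$ from Lemma 2. Given $Z$, the dominoes are i.i.d. The conditional means of $\rho$ and $\tau_1$ are $R=\bar\Phi((\sqrt3h-Z)/\sqrt2)$ and $F(R)$. Hoeffding's inequality, with deviation $\delta/3$ for each, gives
$$P(D\ge\delta)\le4e^{-n\delta^2/9}.\tag{9}$$

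Suppose $Y$ is a color process and $n\ge1/p$. The limits below are as $h\to\infty$, uniformly over such $n$ and over all representations.

First, by (1) and (2), the expected sum of squared block masses is at most $1/n+e^{-h^2/12}\to0$. So, with probability tending to 1, every block has mass at most $\delta^2$.

Second, $R/p\to0$ almost surely, so $P(\rho>p/4)\le E\min(1,4R/p)\to0$. Call a block *small* if its mass is at most $p/64$. If the small blocks of $\pi$ have total mass at least $1/2$, their contribution to $\rho$ has mean at least $p/2$ and variance at most $p^2/64$. Chebyshev's inequality then gives $P_\pi(\rho>p/4)\ge3/4$. So, with probability tending to 1, the small blocks have total mass less than $1/2$.

Hence, for $h$ at least an absolute constant $h_1$, Lemma 2 applies with probability at least $1/2$ to the family of non-small blocks. This family has at most $64/p$ members. With (9), we obtain
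$$\tfrac12\,\delta\,p^{64/p+\delta^{-2}}\le4e^{-n\delta^2/9}.$$
Thus $n\le Cp^{-1}\log(1/p)$ for an absolute constant $C$.

For $0<\varepsilon<1$ and $h\le(1-\varepsilon)\sqrt{2\log n}$, we have $1/p\le n^{(1-\varepsilon)^2+o(1)}$. For large $n$, this gives both $n\ge 1/p$ and $n>Cp^{-1}\log(1/p)$. So no representation exists. ∎

## 4. Long-range fields

We now prove Theorem B. The idea is that, by Lemma 2, a downward deviation of $\rho$ must be produced by boundedly many blocks. Recoloring those blocks gives an upward deviation larger by the factor $(1-p)/p$, at essentially the same cost. But small deviations of a Gaussian field are symmetric to first order.

Restricting to a sublattice $k\mathbb Z^d$, we may assume $0<g(x)<1$ for all $x\ne0$. Put $r=g(e_1)$.

Let $\Lambda=\{0,\dots,N-1\}^d$ and $n=N^d$, where $N$ is a multiple of $2m$. Divide $\Lambda$ into $M=m^d$ cubic cells of side $N/m$. The dominoes are $\{x,x+e_1\}$ with $x_1$ even.

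Let $A$ be the covariance matrix on $\Lambda$. Let $\bar X$ and $\bar X_j$ be the averages of $X$ over $\Lambda$ and over cell $j$. Put $\kappa=1/\operatorname{Var}\bar X$. Summing the covariances, and bounding the operator norm by the largest row sum, gives
$$\kappa\asymp N^\beta,\qquad\|A\|\le C_0\,n/\kappa,\tag{10}$$
where $C_0$ depends only on $g$.

The next lemma says that deviations of cost $e^{-O(\kappa)}$ look locally like shifts of the field. This picture is familiar from Bolthausen and Deuschel [1]. We prove the version we need directly.

**Lemma 3.** *For all $\delta,K>0$ there is $m$ such that, for all large multiples $N$ of $2m$, with probability at least $1-e^{-K\kappa}$,*
$$D<\delta\qquad\text{and}\qquad\frac1M\sum_j\big|\rho_j-\bar\Phi(h-\bar X_j)\big|<\delta.$$

*Proof.* Let $\mathsf P$ be the orthogonal projection onto functions constant on cells. Put $Z=(\mathrm{Id}-\mathsf P)X$, with covariance $\Sigma=(\mathrm{Id}-\mathsf P)A(\mathrm{Id}-\mathsf P)$. We first show that
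$$\lim_{m\to\infty}\limsup_{N\to\infty}\ \kappa\|\Sigma\|/n=0.\tag{11}$$

For $s\in(0,1)$, put $A'_{xy}=c\max(|x-y|,sN)^{-\beta}$. Splitting row sums at distance $sN$ gives
$$\|A-A'\|\le(Cs^{d-\beta}+o(1))N^{d-\beta}.$$
The function $z\mapsto\max(|z|,s)^{-\beta}$ is Lipschitz. So $A'$ differs entrywise by at most $C_sN^{-\beta}/m$ from a matrix that is constant on products of cells. The latter matrix is annihilated by $\mathrm{Id}-\mathsf P$. Therefore
$$\|\Sigma\|\le\big(Cs^{d-\beta}+C_s/m+o(1)\big)N^{d-\beta}.$$
Since $s$ is arbitrary, (11) follows.

Let $\mu$ and $\mu'$ be the laws of $X_0$ and $\min(X_0,X_{e_1})$. Both have densities bounded by $2\varphi(0)<1$. For $z\in\mathbb R^\Lambda$, let $\mu_j(z)$ be the empirical law of the values of $z$ in cell $j$. Let $\mu_j'(z)$ be the empirical law of its minima over the dominoes of that cell. Let $W$ be the Wasserstein distance, that is, the $L^1$ distance between distribution functions. Define
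$$\Psi(z)=\frac1M\sum_j\big[W(\mu_j(z),\mu)+W(\mu_j'(z),\mu')\big].$$
Then
$$|\Psi(z)-\Psi(z')|\le3n^{-1}\|z-z'\|_1\le3n^{-1/2}\|z-z'\|_2.$$

Fix $m$ and let $N\to\infty$. Since $g(x)\to0$, threshold events at distant sites or dominoes are asymptotically uncorrelated. So the empirical distribution functions for $X$ converge in $L^2$ at each point. At a point where the limit has value $y$, the expected absolute error is at most $2\min(y,1-y)$. This bound is integrable over the line, so $E\Psi(X)\to0$ by dominated convergence. Moreover,
$$E|\Psi(Z)-\Psi(X)|\le\frac3M\sum_jE|\bar X_j|\to0.$$

Put $\zeta=\delta^2/18$. For large $N$ we have $E\Psi(Z)\le\zeta/2$, and Gaussian concentration gives
$$P(\Psi(Z)\ge\zeta)\le\exp\big(-\zeta^2n/(72\|\Sigma\|)\big).$$
By (11), this is at most $e^{-K\kappa}$ for large $N$, provided $m$ was chosen large enough.

Finally, if one of two laws has density at most 1, their distribution functions differ everywhere by at most $\sqrt{2W}$. In cell $j$ we have $Y_x=\mathbf 1\{Z_x>h-\bar X_j\}$. So, on $\{\Psi(Z)<\zeta\}$, Jensen's inequality shows that the averages over $j$ of
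$$\big|\rho_j-\bar\Phi(h-\bar X_j)\big|\qquad\text{and}\qquad\big|\tau_j-F(\bar\Phi(h-\bar X_j))\big|$$
are both less than $\sqrt{2\zeta}=\delta/3$. Since $F$ is 2-Lipschitz, $D<\delta$. ∎

### Proof of Theorem B

Suppose $Y$ is a color process, and let $\Pi$ be the induced partition of $\Lambda$. Put $f=\varphi(h)$ and $\lambda=(1-p)/p>1$. Choose constants in the following order.

1. Take $\varepsilon\in(0,1)$ such that $\lambda':=\lambda-(3\lambda+4)\varepsilon/f>1$.
2. Take $0<t<\min(1,\varepsilon/(4C_0))$, and put $\eta=\varepsilon t$.
3. Take $\delta=\delta(r,\eta)$ from Lemma 2, and put $K=2+\eta^{-2}\log(1/p)$.
4. Take $m$ from Lemma 3.

Now let $N\to\infty$ through multiples of $2m$.

**Step 1: linearization.** Let $V=M^{-1}\sum_j\bar X_j^2$. The function $\sqrt V$ is $n^{-1/2}$-Lipschitz in $X$, and $EV\to0$. By (10), for large $N$,
$$P(V\ge\eta)\le e^{-\eta\kappa/(4C_0)}\le e^{-t^2\kappa}.$$
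Taylor's theorem gives $|\bar\Phi(h-x)-p-fx|\le x^2$ for all real $x$. Since $\delta<\eta$, Lemma 3 yields
$$P\big(|\rho-p-f\bar X|>2\eta\big)\le2e^{-t^2\kappa}.\tag{12}$$

**Step 2: good partitions.** Put
$$\ell=P(\bar X\le-t)=e^{-(t^2/2+o(1))\kappa},\qquad\mathcal E=\{\rho-p\le-ft+2\eta\}.$$
By (12), $P(\mathcal E)\ge(1-o(1))\ell$. Call $\pi$ *good* if
$$P_\pi(\mathcal E)>e^{-\kappa}\qquad\text{and}\qquad P_\pi(D\ge\delta)\le e^{-(K-1)\kappa}.$$
Partitions violating the first condition contribute at most $e^{-\kappa}$ to $P(\mathcal E)$. By Lemma 3 and Markov's inequality, the second condition fails with probability at most $e^{-\kappa}$. Hence, for large $N$,
$$P(\Pi\text{ is good})\ge\ell/2.\tag{13}$$

**Step 3: good partitions have giant blocks.** Fix a good $\pi$. Call a block *small* if its mass is at most $\eta^2/\kappa$, *giant* if its mass exceeds $\delta^2/M$, and *medium* otherwise. If $\sigma_B$ denotes the color of $B$, then
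$$\rho-p=\sum_B\frac{|B|}n(\sigma_B-p).$$

The squared masses of the small blocks sum to at most $\eta^2/\kappa$. By Hoeffding's inequality, their contribution exceeds $-\eta$ with $P_\pi$-probability at least $1-e^{-2\kappa}$. Since $P_\pi(\mathcal E)>e^{-\kappa}$, this happens for some coloring in $\mathcal E$. Each remaining block contributes at least $-p$ times its mass. So the medium and giant blocks have total mass at least $(ft-3\eta)/p$.

There are at most $\kappa/\eta^2$ medium blocks. If their total mass were at least $\eta$, Lemma 2 would give
$$P_\pi(D\ge\delta)\ge\delta\,p^{M/\delta^2}e^{-(K-2)\kappa}.$$
For large $N$ this contradicts goodness. So the medium blocks have total mass less than $\eta$, and the giant blocks have total mass at least $(ft-3\eta)/p-\eta$.

**Step 4: coloring the giants 1.** With $P_\pi$-probability at least $\frac12p^{M/\delta^2}$, all giant blocks get color 1 and the small blocks contribute more than $-\eta$. On this event,
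$$\rho-p\ge(1-p)\Big(\frac{ft-3\eta}p-\eta\Big)-p\eta-\eta=\lambda ft-(3\lambda+2)\eta.$$
By (13),
$$P\big(\rho-p\ge\lambda ft-(3\lambda+2)\eta\big)\ge\tfrac14\,p^{M/\delta^2}\ell,$$
and the coefficient of $\ell$ does not depend on $N$. On the other hand, (12) bounds this probability above by
$$P(\bar X\ge\lambda't)+2e^{-t^2\kappa}=o(\ell),$$
because $\lambda'>1$. This is a contradiction. ∎

### Proof of the Corollary

The Green function of simple random walk is asymptotic to a positive multiple of $|x|^{2-d}$ [8, Theorem 4.3.1]. So Theorem B applies after normalizing the variance.

The inverse of the Green matrix restricted to a finite set is $\mathrm{Id}-Q$, where $Q$ is the symmetric substochastic kernel of first return to that set. Thus every finite restriction is a DGFF.

Let $H_N$ be the set of levels at which the restriction to $[-N,N]^d$ gives a color process. These sets decrease with $N$. They are closed, because the simplex of laws on partitions of a finite set is compact. The space of partitions of $\mathbb Z^d$ is also compact, so taking weak limits shows that $h\in\bigcap_NH_N$ exactly when $X^h$ is a color process.

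By result 2 of the introduction and Theorem B, $\bigcap_NH_N=\{0\}$. A compact set avoiding 0 is therefore disjoint from some $H_N$. ∎

## 5. Stable vectors: proof of Theorem D

The cases $n=3$, $\alpha\ne1/2$ are result 4 of the introduction. We treat the others.

Let $f$ and $G$ now denote the density and tail of $S_0$. We use the standard asymptotics $f(u)\sim\alpha c_\alpha u^{-1-\alpha}$ as $u\to\infty$, with $c_\alpha>0$. Thus $p=G(h)\sim c_\alpha h^{-\alpha}$. Put
$$U=(h-aS_0)/b,\qquad R=G(U).$$
Given $S_0$, the $Y_i$ are i.i.d. Bernoulli$(R)$. The density of $U$ is $f_h(u)=\frac ba f\big(\frac{h-bu}a\big)$.

For each $\varepsilon\in(0,1)$, the probability of at least two ones is at most $P(aS_0>(1-\varepsilon)h)+O(p^2)$. The probability of all ones is at least $(1-o(1))P(aS_0>(1+\varepsilon)h)$. Hence
$$\nu([n])\sim P(Y_1=Y_2=1)\sim\sum_{S\in\mathcal S}\nu(S)\sim a^\alpha p.\tag{14}$$

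### The case $\alpha>1$

Use Lemma 1 with the simple choice. By (14), $\sum w_S\to a^\alpha<1$.

For distinct $S,T\in\mathcal S$, both $\nu_0(T)$ and $\nu_{\pi_S}(T)$ are at most $p^2$. So the left side of (3) is at most $2p^2$ for large $h$. The right side is at least a constant times $P(|U|\le1)\asymp h^{-1-\alpha}$. Since $p^2\asymp h^{-2\alpha}=o(h^{-1-\alpha})$, condition (3) holds.

### The case $\alpha\le1$, $n\ge4$

By restriction, it suffices to take $n=4$. Suppose there are representations along a sequence $h\to\infty$.

By (1) and (14), $P(i\sim j)\le a^\alpha+o(1)$ for every pair. Also $\nu([4])\le pP(\Pi\text{ has one block})+p^2$, so $\Pi$ has one block with probability at least $a^\alpha-o(1)$. It follows that $\Pi$ consists of singletons with probability $b^\alpha+o(1)$. Therefore
$$E[R^2(1-R)^2]=\nu(\{1,2\})\ge(b^\alpha-o(1))p^2.\tag{15}$$

We now bound this expectation from above. Fix $\varepsilon\in(0,1)$. On $\{|U|\ge\varepsilon h\}$ we have $R(1-R)\le G(\varepsilon h)=O(p)$. Moreover, $R/p\to b^\alpha$ almost surely. By bounded convergence, this event contributes $(b^{2\alpha}+o(1))p^2$.

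By the formula for $f_h$, its complement contributes at most
$$(1+o(1))(1-b\varepsilon)^{-1-\alpha}\,\frac{\alpha ba^\alpha p}h\int_{-\varepsilon h}^{\varepsilon h}G^2(1-G)^2\,du.$$

If $\alpha<1$, the integral is $o(h^{1-\alpha})$, so this term is $o(p^2)$. Since $b^{2\alpha}<b^\alpha$, this contradicts (15).

If $\alpha=1$, then $p\sim1/(\pi h)$. The substitution $u=\cot\pi x$ gives
$$J:=\pi\int_{\mathbb R}G^2(1-G)^2\,du=\int_0^1\Big(\frac{\pi x(1-x)}{\sin\pi x}\Big)^2dx<1,$$
because $\sin\pi x>\pi x(1-x)$ on $(0,1)$. Letting $\varepsilon\to0$ gives
$$\limsup_{h\to\infty}\nu(\{1,2\})/p^2\le b^2+abJ<b,$$
which again contradicts (15).

### The case $\alpha=1/2$, $n=3$

In any color representation,
$$\Delta:=(1-2p)E\prod_{i\le2}(Y_i-p)-E\prod_{i\le3}(Y_i-p)=p(1-p)(1-2p)\,P(1\sim2\not\sim3)\ge0.$$
Using $ER=p$, we can rewrite this as
$$\Delta=E[R^2(1-R)]-p\,E[R(1-R)].$$
We show that $\Delta<0$ for large $h$.

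Put $c=(2\pi)^{-1/2}$. The series for stable densities [3, §XVII.6] gives, for $u\ge1$,
$$G(u)=cu^{-1/2}-c^2u^{-1}+O(u^{-3/2}),\qquad f(u)=\tfrac c2u^{-3/2}+O(u^{-2}).$$

First consider the event $\{U>h/(2b)\}$, which has probability $1-O(p)$. On it,
$$|R-G(h/b)|\le Cp\min(1,|S_0|/h).$$
Moreover, $E\min(1,|S_0|/h)=O(p)$ and $G(h/b)=\sqrt b\,p+O(p^2)$. So this event contributes $\sqrt b\,p+O(p^2)$ to $E[R(1-R)]$, and $bp^2+O(p^3)$ to $E[R^2(1-R)]$.

Next, uniformly for $u\le h/(2b)$,
$$f_h(u)=e_h(1-bu/h)^{-3/2}(1+O(p)),\qquad e_h=\tfrac c2\,b\sqrt a\,h^{-3/2}\asymp p^3.$$
Since $G(u)(1-G(u))\le C|u|^{-1/2}$, this range contributes $O(e_h\sqrt h)=O(p^2)$ to $E[R(1-R)]$. Its contribution to $E[R^2(1-R)]$ has three parts.

- The range $|u|\le1$ contributes $O(p^3)$.
- For $1<u\le h/(2b)$, we have $G^2(1-G)=c^2/u+O(u^{-3/2})$. This contributes $c^2e_h\log h+O(p^3)$.
- For $u=-v<-1$, we have $G^2(1-G)=cv^{-1/2}-3c^2/v+O(v^{-3/2})$. The integrals of $v^{-1/2}$ and $v^{-1}$ against $(1+bv/h)^{-3/2}$ over $[1,\infty)$ are $2\sqrt{h/b}+O(1)$ and $\log h+O(1)$. So this range contributes $\sqrt{ab}\,p^2-3c^2e_h\log h+O(p^3)$.

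Since $\sqrt a+\sqrt b=1$, we have $b+\sqrt{ab}=\sqrt b$, and the terms of order $p^2$ in $\Delta$ cancel. What remains is
$$\Delta=-2c^2e_h\log h+O(p^3),$$
which is negative for large $h$. ∎
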